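\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cF}{{\mathcal F}}
\newcommand{\mC}{{\mathbb C}}
\newcommand{\mF}{{\mathbb F}}
\newcommand{\mN}{{\mathbb N}}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{A short proof of the Brion--Peyre factorization theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brion and Peyre proved that the virtual Poincar\'e polynomial of a
homogeneous space $G/H$ has the form $t^{2u}(t^2-1)^rQ(t^2)$, where $Q$
has non-negative coefficients. For connected $H$, they proved that
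$Q(t^2)$ divides the virtual Poincar\'e polynomial of any regular
embedding, with non-negative quotient in the complete case. We reprove
both theorems. Every positivity statement is deduced from one lemma on
graded Cohen--Macaulay algebras, which is proved by adjoining roots.
\end{abstract}

\maketitle

\section*{Introduction and statement of the results}

The mixed Hodge numbers of the compactly supported cohomology of a
complex variety $X$ define the polynomials
$$
E_X(s,t)=\sum_{a,b,j}(-1)^j\,h^{a,b}\bigl(H^j_c(X)\bigr)\,s^at^b,
\qquad P_X(t)=E_X(-t,-t).
$$
The second one is the {\sl virtual Poincar\'e polynomial}. It is additive
over partitions into locally closed subvarieties, and its coefficients
are the Betti numbers when $X$ is smooth and complete. This note gives
short proofs of the two theorems of Brion and Peyre \cite{BP1} on these
polynomials. We keep their notation.

\smallskip

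Let $K$ be a complex linear algebraic group, with identity component
$K^0$. Choose a maximal reductive subgroup $K^{\red}$ and a maximal torus
$T_K\subseteq K^{\red}$, with Lie algebra $\ft_K$. The Weyl group $W_K$
is the normalizer of $T_K$ in $K^{\red}$ modulo its centralizer, so it
acts faithfully on $\ft_K$. Put
$$
R(K)=\mC[\ft_K]^{W_K},\qquad F_K(t)=\sum_m\dim R(K)_m\;t^m.
$$
We have $\dim K=r_K+u_K+n_K$, where the three terms are the dimensions of
$T_K$, of a maximal unipotent subgroup, and of the flag variety
$\cF(K^0)$.

Write $[d]=1+t+\cdots+t^{d-1}$. If $K$ is connected, then $R(K)$ is a
polynomial ring on $r_K$ homogeneous {\sl basic invariants}. In terms of
their degrees $d_i$,
\begin{equation}\label{flag}
p_K(t):=P_{\cF(K)}(t^{1/2})=\prod_i[d_i]=\frac{1}{(1-t)^{r_K}F_K(t)},
\end{equation}
by the Bruhat decomposition and \cite[3.5, 3.15]{Hu}. In particular $p_K$
is palindromic of degree $n_K$, and $p_K(1)=|W_K|$.

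\smallskip

From now on $G$ is a connected complex linear algebraic group and $H$ is
any closed subgroup. We arrange that $H^{\red}\subseteq G^{\red}$ and
$T_H\subseteq T_G$. A statement about $(G/H)(\mF_q)$ holds {\sl for large
$q$} if it holds for every homomorphism $\Lambda\to\mF_q$, where
$\Lambda\subset\mC$ is a sufficiently large finitely generated ring of
definition of $G$ and $H$.

\begin{theorem}[Brion--Peyre]\label{1}
(a) The polynomial $P_{G/H}$ is even and satisfies
$$
E_{G/H}(s,t)=P_{G/H}((st)^{1/2}),\qquad
F_H(t)=F_G(t)\;t^{\dim(G/H)}P_{G/H}(t^{-1/2}).
$$
For large $q$, the set $(G/H)(\mF_q)$ has $P_{G/H}(q^{1/2})$ elements.

\noindent
(b) One has
$$
P_{G/H}(t^{1/2})=t^{u_G-u_H}(t-1)^{r_G-r_H}Q_{G/H}(t),
$$
where $Q_{G/H}$ is a monic polynomial of degree $n_G-n_H$ with
non-negative integer coefficients. Furthermore
$Q_{G/H}=Q_{G^{\red}/H^{\red}}$ and $Q_{G/H}(1)=|W_G|/|W_H|$.

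\noindent
(c) For connected $H$,
$$
Q_{G/H}(t)=\frac{p_G(t)}{p_H(t)}=t^{n_G-n_H}Q_{G/H}(t^{-1}),
\qquad Q_{G/H}(0)=1.
$$
\end{theorem}

The heart of the theorem is the non-negativity in (b). In \cite{BP1} it
comes from a double coset space $S\backslash G/H$, with $S$ a suitable
torus. The cohomology of that space is computed equivariantly, and is
shown to be algebraic by means of equivariant Chow groups.

The closest earlier work, and the simplest proof of non-negativity known
to us, is due to the same authors and is set over finite fields
\cite[\S\S4--5]{BP2}. They first reduce to the case where $G$ is
reductive and $H^0$ is a torus. This uses the Borel--Tits theorem, the
Bruhat decomposition and Steinberg's count of rational maximal tori. Then
they count points by Galois descent, and obtain non-negativity from the
Cohen--Macaulay algebra $R(T_G)\otimes_{R(G)}R(H)$.

In Section 1 we keep their descent argument, but apply it directly to $G$
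and $H$, with no reduction steps. For non-negativity, we observe that
adjoining a $d$-th root of an element of degree $d$ multiplies a Hilbert
series by $[d]$ and creates an element of degree $1$. This gives Lemma
\ref{roots}, in which no group appears. Adjoining roots is a familiar
device, for instance for weighted projective spaces. The last step of the
lemma, passing to a linear system of parameters, is classical (see
\cite{Sta1}) and also underlies \cite{BP1,BP2}.

Apart from classical invariant theory, the proof uses Lang's theorem, the
order formula for finite reductive groups, and a theorem of Katz. The
last is a deep but general comparison result. We use it only to turn the
point count into a formula for $E_{G/H}$, a step that is equally needed
if one starts from \cite{BP2}.

\medskip

The second theorem concerns {\sl regular embeddings} of $G/H$
\cite{BDP}. Such an embedding is a smooth $G$-variety with open orbit
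$G/H$, whose boundary is a normal crossing union of smooth irreducible
divisors. One also requires each orbit closure to be an intersection of
some of these divisors, and to have an open orbit in its normal bundle.

\begin{theorem}[Brion--Peyre]\label{2}
Suppose that $H$ is connected and that $X$ is a regular embedding of
$G/H$. For each orbit $G/H'$ of $X$, the ratio $Q_{G/H'}/Q_{G/H}$ is a
polynomial with non-negative integer coefficients. Hence
$$
P_X(t^{1/2})=Q_{G/H}(t)\,R_X(t)\quad\text{with }R_X\in\mZ[t].
$$
When $X$ is complete, $R_X$ has non-negative coefficients.
\end{theorem}

In \cite{BP1} the two positivity assertions have separate proofs. The
first uses a slice argument and a multiplicativity theorem of Dimca and
Lehrer. The second uses a weighted variant of Noether normalization. In
Section 2 both become further instances of Lemma \ref{roots}. To check
its hypothesis we borrow the parity argument of \cite{BDP} and the idea
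of squaring a Gysin class from \cite[\S2]{BP1}. These arguments are given
in full, and no result of \cite{BDP,BP1,BP2} is assumed.

\section{Proof of Theorem 1}

In this section a {\sl graded algebra} is a finitely generated
commutative algebra $A=\bigoplus_{m\geq0}A_m$ with $A_0=\mC$. Its Hilbert
series is denoted $F_A$. Such an algebra is Cohen--Macaulay if it is
finite and free over some polynomial subalgebra with homogeneous
generators. It is then free over every such subalgebra over which it is
finite. The invariants of a finite linear group form a Cohen--Macaulay
algebra. For these facts, see \cite[\S3]{Sta2}. We write $\mN[t]$ for the
set of polynomials with non-negative integer coefficients.

\begin{lemma}\label{roots}
Let $A$ be a Cohen--Macaulay graded algebra of Krull dimension $r$. Let
$y_i\in A_{d_i}$, where $d_i\geq1$ and $1\leq i\leq k$. If the vector
space $A/(A_1,y_1,\ldots,y_k)$ is finite dimensional, then
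$$
(1-t)^r\,F_A(t)\,[d_1]\cdots[d_k]\in\mN[t].
$$
\end{lemma}

\begin{proof}
Take variables $x_i$ of degree $1$ and put
$$
B=A[x_1,\ldots,x_k]/(x_1^{d_1}-y_1,\ldots,x_k^{d_k}-y_k).
$$
The monomials $x_1^{a_1}\cdots x_k^{a_k}$ with $0\leq a_i<d_i$ form a
basis of $B$ over $A$. So $B$ is Cohen--Macaulay of dimension $r$, and
$F_B=F_A\,[d_1]\cdots[d_k]$.

Since $B/(B_1)=A/(A_1,y_1,\ldots,y_k)$ is finite dimensional, the graded
Nakayama lemma shows that $B$ is finite over the subalgebra generated by
$B_1$. Ordinary Noether normalization now gives algebraically independent
$\theta_1,\ldots,\theta_r\in B_1$ such that $B$ is finite, hence free,
over $\mC[\theta_1,\ldots,\theta_r]$. Therefore
$(1-t)^rF_B(t)=\sum_b t^{\deg b}$, where $b$ runs over a homogeneous
basis.
\end{proof}

We apply this to $A=R(H)$, which is Cohen--Macaulay of dimension $r_H$.
Points of $\ft_G$ that are conjugate under $G^{\red}$ are conjugate under
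$W_G$, so restriction to $\ft_H$ maps $R(G)$ to $R(H)$. Let the $y_i$ be
the images of the basic invariants of $G$. Invariants of a finite group
separate its orbits, so the $y_i$ have no common zero in $\ft_H$ except
$0$. Writing $R(G)_+$ for the part of positive degree, we get
\begin{equation}\label{fin}
\dim_{\mC}R(H)/R(G)_+R(H)<\infty.
\end{equation}
Lemma \ref{roots} and (\ref{flag}) give
\begin{equation}\label{pos}
\tQ_{G/H}(t):=(1-t)^{r_H}F_H(t)\,p_G(t)\in\mN[t].
\end{equation}
This is the required non-negativity: we shall see that $Q_{G/H}$ is
$\tQ_{G/H}$ read backwards.

\medskip

Let $\Gamma=H/H^0$, and fix a Borel subgroup $B_H\supseteq T_H$ of
$(H^{\red})^0$. Each $\gamma\in\Gamma$ has a representative
$h_\gamma\in H^{\red}$ that normalizes $T_H$ and $B_H$, unique modulo
$T_H$. Thus $\Gamma$ acts on $T_H$ and on $R(H^0)$, and
$R(H)=R(H^0)^\Gamma$. Averaging traces, we obtain
\begin{equation}\label{av}
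F_H(t)=\frac{1}{|\Gamma|}\sum_{\gamma\in\Gamma}F_\gamma(t),
\quad\text{where }
F_\gamma(t)=\sum_m\Tr\bigl(\gamma,R(H^0)_m\bigr)\,t^m.
\end{equation}
For a given $\gamma$, choose the basic invariants of $H^0$ to be
eigenvectors, with degrees $e_i$ and eigenvalues $\varepsilon_i$. Then
$F_\gamma(t)=\prod_i(1-\varepsilon_it^{e_i})^{-1}$ is a rational function
of degree $-\sum e_i=-r_H-n_H$. So $F_H$ has at most this degree, as
observed in \cite[\S1]{BP1}, and
\begin{equation}\label{deg}
\deg\tQ_{G/H}\leq n_G-n_H.
\end{equation}

The same products occur in the order formula for finite reductive groups
(\cite[\S11]{Ste}, \cite[\S2.9]{Ca}), which we recall. Let $K$ be a
connected reductive group over $\mF_q$, with Frobenius map $\Fr$. Let $M$
be the character lattice of an $\Fr$-stable maximal torus of an
$\Fr$-stable Borel subgroup. Then $\Fr$ acts on $M$ as $q\tau$, with
$\tau$ of finite order. If $\tau$ has eigenvalues $\varepsilon_i$ on basic
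invariants of degrees $e_i$ in $R=\Sym(M\otimes\mC)^{W_K}$, then
$|K^{\Fr}|=q^{\dim K}\prod_i(1-\varepsilon_iq^{-e_i})$. Equivalently,
\begin{equation}\label{order}
\frac{q^{\dim K}}{|K^{\Fr}|}=\sum_m\Tr(\tau,R_m)\,q^{-m}.
\end{equation}
These traces are rational, so $\tau$ and $\tau^{-1}$ give the same sum.
A connected unipotent group of dimension $d$ has $q^d$ rational points.
Hence (\ref{order}) also holds for a connected group with an $\Fr$-stable
Levi decomposition, $R$ and $\tau$ being those of the Levi factor.

\begin{lemma}\label{count}
For large $q$,
$$
|(G/H)(\mF_q)|=q^{\dim(G/H)}\,\frac{F_H(q^{-1})}{F_G(q^{-1})}.
$$
\end{lemma}

\begin{proof}
Spread out over $\Lambda$ the groups $G$ and $H$, their Levi
decompositions, the subgroups $T_G$, $T_H$, $B_H$, the points $h_\gamma$
and the $H$-torsor $G\to G/H$. For $\Lambda$ large enough, $G^{\red}$ and
$(H^{\red})^0$ are split reductive with split maximal tori $T_G$ and
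$T_H$, the unipotent radicals are smooth with connected unipotent fibers,
and $H=\bigsqcup h_\gamma H^0$. The root data and the action of $\Gamma$
on the characters of $T_H$ are then the same in all fibers. Fix
$\Lambda\to\mF_q$ and work with points over $\overline{\mF}_q$.

The group $\Gamma$ acts freely on $G/H^0$ on the right, with quotient
$G/H$. So the preimage of $(G/H)^{\Fr}$ has $|\Gamma|\,|(G/H)^{\Fr}|$
elements, and it is the disjoint union of the sets
$$
Y_\gamma=\{y\in G/H^0\mid\Fr(y)=y\gamma\}.
$$
By Lang's theorem, the map $g\mapsto g^{-1}\Fr(g)$ is surjective on any
connected linear algebraic group over $\mF_q$. Choose $a\in G$ with
$\Fr(a)=ah_\gamma$. Then $K=aH^0a^{-1}$ is $\Fr$-stable, and
$gK\mapsto gaH^0$ is a bijection from $(G/K)^{\Fr}$ to $Y_\gamma$. Lang's
theorem for $K$ gives $|Y_\gamma|=|G^{\Fr}|/|K^{\Fr}|$.

Conjugation by $a$ identifies $(H^0,\Int(h_\gamma)\circ\Fr)$ with
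$(K,\Fr)$. So (\ref{order}) applies to $K$ with $\tau$ induced by
$h_\gamma$, and to $G$ with $\tau=1$. It yields
$$
|Y_\gamma|=q^{\dim(G/H)}\,\frac{F_\gamma(q^{-1})}{F_G(q^{-1})}.
$$
Now average over $\Gamma$ and use (\ref{av}).
\end{proof}

To finish, define
$$
Q_{G/H}(t)=t^{n_G-n_H}\,\tQ_{G/H}(t^{-1}).
$$
This lies in $\mN[t]$ by (\ref{pos}) and (\ref{deg}). By (\ref{flag}) and
the equality $\dim K=r_K+u_K+n_K$,
\begin{equation}\label{phi}
\Phi(t):=t^{\dim(G/H)}\,\frac{F_H(t^{-1})}{F_G(t^{-1})}
=t^{u_G-u_H}(t-1)^{r_G-r_H}Q_{G/H}(t).
\end{equation}
In particular $\Phi\in\mZ[t]$.

Katz's theorem \cite[Appendix, Theorem 6.1.2]{HR} reads as follows. Let
$Z$ be a separated scheme of finite type over a finitely generated ring
$\Lambda\subset\mC$, and let $\Phi\in\mZ[t]$. If $|Z(\mF_q)|=\Phi(q)$ for
every homomorphism from $\Lambda$ to a finite field $\mF_q$, then
$E_{Z_{\mC}}(s,t)=\Phi(st)$. By Lemma \ref{count} we therefore have
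$E_{G/H}(s,t)=\Phi(st)$ and $P_{G/H}(t)=\Phi(t^2)$. With (\ref{phi}),
this proves (a) and the factorization in (b).

Since $\tQ_{G/H}(0)=1$, the polynomial $Q_{G/H}$ is monic of degree
$n_G-n_H$. Its definition involves only $G^{\red}$ and $H^{\red}$. In
Molien's formula
$$
F_H(t)=\frac{1}{|W_H|}\sum_{w\in W_H}\frac{1}{\det_{\ft_H}(1-tw)},
$$
only $w=1$ contributes to the value of $(1-t)^{r_H}F_H(t)$ at $t=1$. So
$Q_{G/H}(1)=|W_G|/|W_H|$, and (b) is proved.

If $H$ is connected, then $\tQ_{G/H}=p_G/p_H$ by (\ref{flag}). As $p_G$
and $p_H$ are palindromic of degrees $n_G$ and $n_H$, we get
$Q_{G/H}=\tQ_{G/H}$. This proves (c).

\section{Proof of Theorem 2}

We use only three properties of $X$: it is smooth, it has finitely many
orbits, and the complement of $G/H$ is a union of smooth irreducible
divisors. These boundary divisors are $G$-stable because $G$ is
connected. Removing one of them preserves all three properties.

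We need two standard facts on equivariant cohomology with complex
coefficients (see e.g.\ \cite{Br}). The first is Borel's isomorphism
$H^*_G(G/K)=H^*(BK)\cong R(K)$ for a closed subgroup $K$. It identifies
$H^{2m}(BK)$ with $R(K)_m$ and is compatible with restriction. The second
is the Gysin exact sequence
$$
\cdots\to H_G^{m-2c}(D)\xrightarrow{\,i_*\,}H_G^m(Y)\to H_G^m(Y-D)
\to H_G^{m-2c+1}(D)\to\cdots
$$
of a closed embedding $i:D\to Y$ of smooth $G$-varieties, of codimension
$c$. The map $i_*$ satisfies the projection formula and the identity
$i^*i_*\beta=\beta\cdot i^*i_*1$.

Removing closed orbits one at a time, we see from these facts that a
smooth $G$-variety $Y$ with finitely many orbits has no equivariant
cohomology in odd degrees. This applies to $D$ as well, so restriction
from $Y$ to $Y-D$ is surjective. For such $Y$, let $A(Y)$ be the
commutative algebra $H^*_G(Y)$, graded by $A(Y)_m=H^{2m}_G(Y)$.

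Let $e_1,\ldots,e_k$ be the degrees of the basic invariants of the
connected group $H$, so that $p_H=[e_1]\cdots[e_k]$.

\begin{lemma}\label{nil}
There exist $y_j\in A(X)_{e_j}$, for $1\leq j\leq k$, such that each
homogeneous element of $A(X)$ of positive degree has a power in the ideal
$$
I_X=(A(X)_1,y_1,\ldots,y_k).
$$
\end{lemma}

\begin{proof}
We use induction on the number of boundary divisors. If there are none,
then $A(X)=R(H)$ and we take the basic invariants.

Otherwise let $i:D\to X$ be a boundary divisor and put $U=X-D$. Lift to
$A(X)$ the elements $y_j$ found for $U$. The surjection $A(X)\to A(U)$
then maps $I_X$ onto $I_U$. Let $\alpha\in A(X)$ be homogeneous of
positive degree. Some power $\alpha^N$ restricts to an element of $I_U$,
so $\alpha^N\equiv i_*\beta$ modulo $I_X$ for some $\beta\in A(D)$. Now
$$
(i_*\beta)^2=i_*(\beta\cdot i^*i_*\beta)=i_*(\beta^2\cdot i^*i_*1)
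=i_*(\beta^2)\cdot i_*1,
$$
and $i_*1\in A(X)_1$. Hence $\alpha^{2N}\in I_X$.
\end{proof}

Let $G/H'$ be an orbit of $X$, and consider the maps
$$
R(G)\to A(X)\to A(G/H')=R(H').
$$
Let $y'_j$ be the image of $y_j$. By Lemma \ref{nil}, the ideal
$(R(H')_1,y'_1,\ldots,y'_k)$ contains a power of the image of each basic
invariant of $G$. So it has finite codimension, by (\ref{fin}) for $H'$.
Lemma \ref{roots}, applied to $R(H')$, gives
$$
\frac{\tQ_{G/H'}(t)}{\tQ_{G/H}(t)}
=(1-t)^{r_{H'}}F_{H'}(t)\,p_H(t)\in\mN[t].
$$
Replacing $t$ by $t^{-1}$, we find that $Q_{G/H'}/Q_{G/H}$ is a Laurent
polynomial with non-negative integer coefficients. It has no pole at $0$,
because $Q_{G/H}(0)=1$. This proves the first assertion. Summing the
factorization of Theorem \ref{1}(b) over the orbits, we obtain
$P_X(t^{1/2})=Q_{G/H}(t)R_X(t)$ with $R_X\in\mZ[t]$.

\smallskip

Suppose finally that $X$ is complete. Then $P_X$ is the usual Poincar\'e
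polynomial, and we have just seen that it is even. The base of the
fibration $X\to EG\times_GX\to BG$ is simply connected and also has
cohomology in even degrees only. So the Serre spectral sequence
degenerates, and $A(X)$ is a finite free $R(G)$-module with Hilbert series
$F_G(t)P_X(t^{1/2})$. In particular $A(X)$ is finitely generated and
Cohen--Macaulay of dimension $r_G$. By Lemma \ref{nil}, $A(X)/I_X$ is
finite dimensional. Lemma \ref{roots}, applied to $A(X)$, gives
$$
R_X(t)=P_X(t^{1/2})\,\frac{p_H(t)}{p_G(t)}
=(1-t)^{r_G}F_{A(X)}(t)\,p_H(t)\in\mN[t].
$$
Theorem \ref{2} is proved.

\medskip

\noindent
{\sl Example.} Take $X=\mP^{2m+1}$ with $m\geq1$, acted on by
$G=SO(2m+2)/\{\pm1\}$, so that $H\cong SO(2m+1)$. Brion and Peyre note
that $R_X(t)=1+t^{m+1}$, and ask where this factor comes from. Here
$R(G)=\mC[y_1,\ldots,y_m,\pi]$, where $y_j$ is the $j$-th elementary
symmetric function of the squares of the coordinates on $\ft_G$, and
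$\pi$ is the Pfaffian, of degree $m+1$. The $y_j$ restrict to basic
invariants of $H$. By the projective bundle formula,
$$
A(X)=R(G)[\zeta]\big/\bigl(\zeta^{2m+2}-y_1\zeta^{2m}+\cdots
+(-1)^my_m\zeta^2+(-1)^{m+1}\pi^2\bigr).
$$
In the proof of Lemma \ref{roots} we may take $\zeta,x_1,\ldots,x_m$ as
the $\theta_i$. So $R_X$ is the Hilbert series of
$A(X)/(\zeta,y_1,\ldots,y_m)=\mC[\pi]/(\pi^2)$, and its term $t^{m+1}$
comes from the Euler class $\pi$.

\begin{thebibliography}{100}

\bibitem{BDP} E.~Bifet, C.~De Concini and C.~Procesi: Cohomology of
regular embeddings, {\sl Adv. Math.} {\bf 82} (1990), 1--34.

\bibitem{Br} M.~Brion: Equivariant cohomology and equivariant
intersection theory, in: Representation theories and algebraic geometry,
Kluwer, 1998, 1--37.

\bibitem{BP1} M.~Brion and E.~Peyre: The virtual Poincar\'e polynomials
of homogeneous spaces, {\sl Compositio Math.} {\bf 134} (2002), 319--335;
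arXiv:math/0102052.

\bibitem{BP2} M.~Brion and E.~Peyre: Counting points of homogeneous
varieties over finite fields, {\sl J. Reine Angew. Math.} {\bf 645}
(2010), 105--124; arXiv:0803.3346.

\bibitem{Ca} R.~W.~Carter: Finite groups of Lie type. Conjugacy classes
and complex characters, Wiley, 1985.

\bibitem{HR} T.~Hausel and F.~Rodriguez-Villegas: Mixed Hodge polynomials
of character varieties, with an appendix by N.~M.~Katz,
{\sl Invent. Math.} {\bf 174} (2008), 555--624.

\bibitem{Hu} J.~E.~Humphreys: Reflection groups and Coxeter groups,
Cambridge University Press, 1990.

\bibitem{Sta1} R.~P.~Stanley: Hilbert functions of graded algebras,
{\sl Adv. Math.} {\bf 28} (1978), 57--83.

\bibitem{Sta2} R.~P.~Stanley: Invariants of finite groups and their
applications to combinatorics, {\sl Bull. Amer. Math. Soc. (N.S.)}
{\bf 1} (1979), 475--511.

\bibitem{Ste} R.~Steinberg: Endomorphisms of linear algebraic groups,
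{\sl Mem. Amer. Math. Soc.} {\bf 80}, 1968.

\end{thebibliography}
\end{document}
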